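\documentclass[10pt,final]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Optimal Erasure Decoding of Convolutional Codes\\ in Windows of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum distance profile (MDP) convolutional codes are optimal over the erasure channel in windows of at most $L+1$ blocks, where $L$ is fixed by the rate and the degree. In this paper the restriction on the window is removed. For all parameters $(n,k,\delta)$, every window length $T$ and every characteristic, we construct a code which recovers each window of at most $T$ blocks that any code with these parameters can recover. The case $T=L+1$ is the MDP property.

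We also determine the field size that this requires. For fixed parameters, fields of size $2^{O(T)}$ suffice. If $\delta\ge2$, then size $2^{T^{\Omega(1)}}$ is necessary, and for almost all primes $p$ the longest optimal window over $\F_p$ has length $\Theta(\log p)$. As by-products we obtain explicit complete-MDP codes over fields of singly exponential size in every characteristic, and a nearly quadratic lower bound on the field size of MDP codes with $L=1$ or $L=2$.
\end{abstract}

\section{Introduction}

On a packet network the receiver usually knows which packets are missing, and forward error correction lets it rebuild them without asking for them again. Convolutional codes suit this task because the decoder may choose its window after it has seen the losses.

Tom\'as, Rosenthal and Smarandache~\cite{TRS} made this precise. Let $L=\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$. They proved that an $(n,k,\delta)$ MDP code recovers the transmitted sequence if no window of $L+1$ blocks contains more than $(L+1)(n-k)$ erasures. They also introduced complete-MDP codes, which can restart the decoder from a window of one prescribed length. These guarantees stop at a length proportional to $L$. When the loss rate stays close to $(n-k)/n$, the decoder may need much longer to catch up after a burst, and then they do not apply.

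In this paper we treat windows of every length. We follow the \emph{backlog}, the number of erasures still waiting for a parity check. No code of degree $\delta$ can recover a window in which the backlog exceeds $\delta$, or at the end of which it is still positive. We call a code \emph{$T$-optimal} if these are its only failures in windows of at most $T$ blocks. MDP codes are exactly the $(L+1)$-optimal codes. We construct $T$-optimal codes for every $T$ and all $(n,k,\delta)$, over fields of size $2^{O(T)}$. The same codes decode backward, and they restart the decoder without the assumption $(n-k)\mid\delta$ of the complete-MDP theory.

Our main result is that large fields are unavoidable. There is an absolute constant $K$ such that every $T$-optimal code of degree $\delta\ge2$ over $\F_q$ satisfies
\[
T\le K(L+1)(\log_2q)^K .
\]
For $q$ in a set of primes of density one the exponent can be replaced by $1$, which matches the construction. The proof finds, inside any such code, two erasure patterns which act on a plane of states as generators of a subgroup of $\PGL_2(\F_q)$. A short product of these generators which equals the identity produces a decoding failure, and known results on growth in groups supply such a product.

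MDP codes go back to~\cite{HRS,GRS}. Lieb~\cite{Lieb} proved that complete-MDP codes exist exactly when $(n-k)\mid\delta$ and gave two constructions. Almeida and Lieb~\cite{AL} studied the corresponding property for delays $j\le L$. The backlog is the information debt of Martinian~\cite{Mar}. Su et al.~\cite{Su} used it to describe the error events of random time-varying codes with finite memory as the field size tends to infinity. Our codes are time-invariant, and the field size is the quantity under study. Our construction adapts the weighted Vandermonde blocks of Alfarano, Napp, Neri and Requena~\cite{ANNR}; related weights appear in~\cite{Pad,Dang}. The closest earlier lower bound is the bound $\Omega_L(n^{L-1})$ given by Chen~\cite{Chen} for MDP codes with $L$ fixed and $n$ growing. We do not use it, and we know of no earlier superpolynomial bound in terms of the window length.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:dec} describes the recoverable windows and relates them to the MDP property. Section~\ref{sec:con} contains the construction and Section~\ref{sec:low} the lower bounds. In Section~\ref{sec:cmp} we compare the results with earlier ones.

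\section{Preliminaries}\label{sec:pre}

Throughout, $0<k<n$, $r=n-k$, $\delta\ge1$ and $\F$ is a finite field. Logarithms are to the base $2$.

\subsection{Erasure channel}

At each instant $t$ a block $v_t\in\F^n$ is sent. The receiver learns a set $E_t\subseteq\{1,\dots,n\}$ of erased positions, and it receives the other symbols correctly. We write $e_t=|E_t|$. A \textbf{pattern} of length $W$ is a sequence $P=(E_0,\dots,E_{W-1})$, and its \textbf{excess} is $\ex(P)=\sum_t(e_t-r)$. Juxtaposition of patterns denotes concatenation.

The \textbf{backlog} of $P$ with initial value $\beta\ge0$ is given by
\[
b_{-1}=\beta,\qquad b_t=\max\{0,\;b_{t-1}+e_t-r\}.
\]
We take $\beta=0$ unless another value is stated. By induction, $b_t$ is the largest of the numbers
\begin{equation}\label{eq:back}
0,\quad \beta+\sum_{s=0}^t(e_s-r),\quad \sum_{s=a}^t(e_s-r)\ \ (0\le a\le t).
\end{equation}

\subsection{Convolutional codes}

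As in~\cite{TRS}, all codes are observable. Thus an $(n,k,\delta)$ code is the kernel $\C\subseteq\F[z]^n$ of an $r\times n$ matrix $H(z)=\sum_tH_tz^t$ of rank $r$, and $\delta$ is the largest degree of a $k\times k$ minor of a generator matrix.

We use two standard facts~\cite{For}. First, $H(z)$ can be chosen left prime, that is, with a polynomial right inverse, and with row degrees $\nu_1,\dots,\nu_r$ which add up to $\delta$. Second, if the row degrees of some parity-check matrix add up to $\delta$, then the code has degree at most $\delta$, and equality forces that matrix to be left prime.

Fix $H(z)$ as in the first fact. The \textbf{state space}
\[
V=\{\sigma\in\F[z]^r\mid \deg\sigma_i<\nu_i\text{ for all }i\}
\]
has dimension $\delta$. A \textbf{path along} $P$ consists of an initial state $\sigma\in V$ and blocks $v_t$ supported on $E_t$ such that
\begin{equation}\label{eq:path}
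\sigma+H(z)\sum_{t<W}v_tz^t=z^W\sigma'
\end{equation}
for a polynomial vector $\sigma'$. Comparing degrees gives $\sigma'\in V$, and we call $\sigma'$ the final state. A path along $PQ$ is the same as a path along $P$ followed by a path along $Q$ from its final state.

\begin{lemma}\label{lem:path}
The paths along $P$ form a space of dimension at least $\delta+\ex(P)$, and those starting from $0$ form a space of dimension at least $\ex(P)$. Blocks $v_t$ supported on $E_t$ form a path from $0$ if and only if they are the first $W$ blocks of a codeword. If this path ends in $0$, then $\sum_{t<W}v_tz^t\in\C$.
\end{lemma}
\begin{IEEEproof}
Condition~\eqref{eq:path} consists of $rW$ linear equations in $\sigma$ and $\sum_te_t$ further unknowns. The first $W$ blocks of a codeword satisfy it with $\sigma=0$. Conversely, if $\sigma=0$ and $H(z)R(z)=I$, then $\sum_{t<W}v_tz^t-z^WR(z)\sigma'$ is a codeword.
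\end{IEEEproof}

The column distance $d_j^c$ is the least weight of $(v_0,\dots,v_j)$ over all codewords with $v_0\ne0$. It is at most $r(j+1)+1$, and $\C$ is \textbf{MDP} if equality holds for $j=L$. In that case equality holds for all $j\le L$, and the dual code is an $(n,r,\delta)$ MDP code~\cite{GRS}.

\section{Decoding over an erasure channel}\label{sec:dec}

Suppose that all blocks before some window are known. The difference of two codewords which agree on these blocks is a shifted codeword. Hence the symbols received in the window determine its erasures if and only if the only path from $0$ along its pattern is the zero path. We first record two obstructions which apply to every code.

\begin{theorem}\label{thm:conv}
Let $\C$ be any $(n,k,\delta)$ code and $P$ a pattern of length $W$.
\begin{enumerate}
\item[(a)] If $b_{W-1}>0$, there is a nonzero path from $0$ along $P$.
\item[(b)] If $b_t>\delta$ for some $t$, there is a nonzero codeword whose whole support is erased by $P$.
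\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $b_t>0$, then by~\eqref{eq:back} some pattern $(E_a,\dots,E_t)$ has excess $b_t$. The paths from $0$ along it form a space of dimension at least $b_t$, and they may be preceded by zero blocks. For $t=W-1$ this gives (a). If $b_t>\delta=\dim V$, then a nonzero path in this space ends in $0$, and Lemma~\ref{lem:path} gives (b).
\end{IEEEproof}

\begin{definition}
A pattern of length $W$ is \textbf{admissible} if $b_t\le\delta$ for all $t$ and $b_{W-1}=0$. A code is \textbf{$T$-optimal} if, along every admissible pattern of length at most $T$, the only path from $0$ is the zero path.
\end{definition}

By Theorem~\ref{thm:conv}, a $T$-optimal code recovers every window of at most $T$ blocks, with known past, that some code with the same parameters recovers in full.

\begin{theorem}\label{thm:dec}
Let $\C$ be $T$-optimal. Suppose that during the transmission the backlog never exceeds $\delta$ and is never positive at $T$ consecutive instants. Then the whole sequence can be recovered. Each block $v_t$ is available at the first instant $t'\ge t$ with $b_{t'}=0$.
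\end{theorem}
\begin{IEEEproof}
Cut the sequence after each instant with backlog zero. Every piece is admissible and has at most $T$ blocks, so the pieces can be decoded in order.
\end{IEEEproof}

\begin{proposition}\label{prop:mdp}
Every pattern of length $W\le L+1$ with $b_{W-1}=0$ is admissible. A code is MDP if and only if it is $(L+1)$-optimal.
\end{proposition}
\begin{IEEEproof}
In one step the backlog rises by at most $k$ and falls by at most $r$. To reach $\delta+1$ and return to $0$ it therefore needs at least $(\lfloor\delta/k\rfloor+1)+(\lfloor\delta/r\rfloor+1)=L+2$ steps. This proves the first claim.

Let $\C$ be MDP, and consider a nonzero path from $0$ along an admissible pattern of length $W\le L+1$. Let $v_a$ be its first nonzero block. By~\eqref{eq:back} the blocks $v_a,\dots,v_{W-1}$ have weight at most $r(W-a)$. This contradicts the value of $d^c_{W-1-a}$.

If $\C$ is not MDP, take a codeword with $v_0\ne0$ whose first $L+1$ blocks have weight at most $r(L+1)$, and let $E_t$ be the support of $v_t$. The backlog vanishes at some instant $t\le L$. Then $(E_0,\dots,E_t)$ is admissible and carries a nonzero path from $0$.
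\end{IEEEproof}

\begin{remark}
If no window of $L+1$ blocks has more than $r(L+1)$ erasures, then the backlog is never positive at $L+1$ consecutive instants. By Proposition~\ref{prop:mdp} it then never exceeds $\delta$. So the sliding window result of~\cite{TRS} is the case $T=L+1$ of Theorem~\ref{thm:dec}. \hfill$\square$
\end{remark}

\begin{example}
Take $(n,k,\delta)=(2,1,50)$, so that $L=100$. After a known past we receive the following seven stretches.
\[
\begin{array}{c|ccccccc}
 &A&B&C&D&E&F&G\\ \hline
\text{blocks}&30&200&20&200&20&200&30\\
e_t&2&1&0&1&2&1&0\\
\text{final }b_t&30&30&10&10&30&30&0
\end{array}
\]
A window of at most $101$ blocks which begins with $A$, or ends with $E$, has more erasures than parity checks. Thus the forward rule of~\cite{TRS} cannot start and the backward rule cannot pass $E$. The restart rule of~\cite{TRS} needs $151$ consecutive blocks with at most $101$ erasures, and the table contains no such window. The pattern is nevertheless admissible, and a $700$-optimal code recovers all of its $700$ erasures. \hfill$\square$
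\end{example}

\section{Construction of $T$-optimal convolutional codes}\label{sec:con}

Let $q_0>n$ be a prime power and let $\lambda_1,\dots,\lambda_n\in\F_{q_0}$ be distinct and nonzero. Let $\theta\neq0$ lie in an extension $\F$ of $\F_{q_0}$. Put
\[
\varphi(d)=\sum_{i\ge1}\max\{d-ir,0\}
\]
and
\[
a_j(d)=\begin{cases}\lambda_j^{\,d}\,\theta^{\varphi(d)}&\text{if }0\le d<r+\delta,\\ 0&\text{otherwise.}\end{cases}
\]
Define $H(z)$ by $(H_t)_{ij}=a_j(rt+i)$ for $0\le i<r$ and $1\le j\le n$. The row degrees add up to $\delta$. The matrix $H_0$ is a Vandermonde matrix, so $H(z)$ has rank $r$. If $v_{s,j}$ denotes the $j$-th symbol of $v_s$, the parity checks are
\begin{equation}\label{eq:checks}
\sum_{s,j}a_j(x-rs)\,v_{s,j}=0,\qquad x\in\mathbb{Z}.
\end{equation}
Block $s$ occurs precisely in the checks with $rs\le x<rs+r+\delta$. We call one side of a window \textbf{guarded} if the $\lceil\delta/r\rceil$ blocks next to it on that side are known.

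\begin{theorem}\label{thm:con}
Let $T\ge L+1$, and suppose that the degree of $\theta$ over $\F_{q_0}$ exceeds $(T-1)\lfloor\delta^2/4\rfloor$. Then the kernel $\C$ of $H(z)$ is a $T$-optimal $(n,k,\delta)$ code.

Moreover, consider any window of $W\le T$ blocks. Compute its backlog with $\beta=0$ if the left side is guarded, and with $\beta=\delta$ otherwise. Suppose that $b_t\le\delta$ for all $t$, and that $b_{W-1}=0$ or the right side is guarded. Then all erasures in the window can be recovered.
\end{theorem}
\begin{IEEEproof}
We begin with the second assertion. Number the blocks of the window $0,\dots,W-1$, and assign to block $s$ the $e_s$ consecutive checks
\[
R_s=\{x\mid rs+b_{s-1}\le x<rs+b_{s-1}+e_s\}.
\]
By the recursion for the backlog, $rs+b_{s-1}+e_s\le r(s+1)+b_s$. So the sets $R_s$ are disjoint and come in increasing order, and $R_s\subseteq[rs,rs+r+\delta)$. Their union $R$ lies in $[\beta,rW+b_{W-1})$.

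A check with $x\ge\delta$ involves no block before the window, and a check with $x<rW$ involves no block after it. The other checks in $R$ reach only into a guarded side. Hence the checks in $R$ form a square linear system for the erased symbols. Replace $\theta$ by an indeterminate $\xi$, and let $\Delta(\xi)\in\F_{q_0}[\xi]$ be the determinant of this system.

A nonzero term of $\Delta$ corresponds to a bijection $\pi$ from the erased positions $(s,j)$ onto $R$ with $0\le\pi(s,j)-rs<r+\delta$. For $c\ge1$ let $X_c$ be the image of the positions with $s<c$. Since $\varphi(x-rs)=\sum_{c>s}\max\{x-rc,0\}$, the exponent of $\xi$ in this term is
\[
\sum_{c\ge1}w_c,\qquad w_c=\sum_{x\in X_c}\max\{x-rc,0\}.
\]
For $c\ge W$ we have $X_c=R$, so $w_c$ does not depend on $\pi$.

Let $1\le c<W$. The set $X_c$ has $e_0+\dots+e_{c-1}$ elements. It contains every element of $R$ below $rc$, and all its elements are below $rc+\delta$. Thus it consists of a fixed part together with $g_c$ elements of $R\cap[rc,rc+\delta)$, where $g_c$ does not depend on $\pi$. It follows that $w_c$ varies by at most $g_c(\delta-g_c)\le\lfloor\delta^2/4\rfloor$. Also, $w_c$ is least exactly when $X_c$ is an initial segment of $R$, that is, when $X_c=R_0\cup\dots\cup R_{c-1}$.

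The least exponent $w$ is therefore attained exactly by the bijections which send the erasures of each block $s$ onto $R_s$. The coefficient of $\xi^w$ is
\[
\pm\prod_s\det\big(\lambda_j^{\,x-rs}\big)_{x\in R_s,\;j\in E_s}.
\]
Each $R_s$ is an interval, so each factor is a nonzero multiple of a Vandermonde determinant. We conclude that
\begin{equation}\label{eq:det}
\Delta=\xi^wf(\xi),\quad f(0)\ne0,\quad \deg f\le(T-1)\lfloor\delta^2/4\rfloor .
\end{equation}
Hence $\Delta(\theta)\ne0$, and the erasures are determined.

The degree of $\C$ is at most $\delta$. Choose a pattern of $\lceil\delta/k\rceil\le T$ blocks whose backlog climbs to exactly $\delta$. If the degree were smaller than $\delta$, Theorem~\ref{thm:conv}(b) would give a nonzero codeword supported on this pattern. That contradicts the assertion just proved, with both sides guarded. So the degree is $\delta$. The case of a guarded left side and $b_{W-1}=0$ shows that $\C$ is $T$-optimal.
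\end{IEEEproof}

For $\delta=1$ we may take $\theta=1$, and one code over a field with more than $n$ elements is $T$-optimal for all $T$. For general $\delta$, every sufficiently large field can be used.

\begin{corollary}\label{cor:all}
If $T\ge L+1$ and $q>2^{nT}T\delta^2$, then there is a $T$-optimal $(n,k,\delta)$ code over $\F_q$.
\end{corollary}
\begin{IEEEproof}
Take $q_0=q$. The proof above needs only that $\theta\neq 0$ is not a root of any polynomial $f$ in~\eqref{eq:det}. Such a polynomial is determined by the pattern and by $\beta$, so there are at most $2^{nT+2}$ of them. Together they have at most $2^{nT}(T-1)\delta^2<q-1$ roots.
\end{IEEEproof}

Suppose now that $\delta=\nu r$. The checks $\delta\le x<rW$ on a window of $W=\nu+L+1$ blocks form the partial parity-check matrix of~\cite{TRS}. The code is \textbf{complete-MDP} if every full-size minor of this matrix is nonzero, except those forced to vanish by its zero blocks.

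\begin{corollary}\label{cor:cmdp}
Let $\delta=\nu r$. For every prime power $q_0>n$, the construction gives a complete-MDP $(n,k,\delta)$ code over the field with $q_0^{\mu}$ elements, where $\mu=(\nu+L)\lfloor\delta^2/4\rfloor+1$.
\end{corollary}
\begin{IEEEproof}
Take $T=W=\nu+L+1$ and $\theta$ of degree $\mu$. Regard the columns of a minor which is not forced to vanish as erasures. They can be matched to the rows through nonzero entries, so for all $a\le t$
\[
\sum_{s=a}^te_s\le\min\{r(t+1)+\delta,\,rW\}-\max\{ra,\,\delta\}.
\]
By~\eqref{eq:back} with $\beta=\delta$, we get $b_t\le\delta$ for all $t$ and $b_{W-1}=0$. The set $R$ then consists of all the rows, and the minor equals $\pm\Delta(\theta)\ne0$.
\end{IEEEproof}

\begin{remark}
The systems to be solved are banded, with at most $r+\delta$ consecutive nonzero entries in each column. Banded elimination costs $O((r+\delta)^2)$ field operations per erasure, and forming the right-hand side costs $O(n(r+\delta))$ per block. Neither count depends on $T$. If the backlog overflows, the decoder may restart at the next block with $\beta=\delta$. \hfill$\square$
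\end{remark}

\section{Necessary field size}\label{sec:low}

\subsection{Subgroups of $\PGL_2$}

We use three known results.

\emph{Dickson's classification}~\cite[Ch.~II, \S8]{Hup}. Let $G$ be a subgroup of $\PGL_2(\F_q)$, where $q$ is a power of $p$. Then one of the following holds: $G$ fixes a point of $\mathbb{P}^1(\overline{\F}_q)$; it preserves a pair of such points; it is isomorphic to $A_4$, $S_4$ or $A_5$; or it is isomorphic to $\PSL_2(\F_{q'})$ or $\PGL_2(\F_{q'})$ for a power $q'\ge4$ of $p$.

\emph{The diameter bound} (\cite{Hel} for prime fields, \cite{Din,BGT,PS} in general). There is an absolute constant $K_0$ with the following property. If $q'\ge4$ and $S$ generates $N=\PSL_2(\F_{q'})$, then every element of $N$ is a product of at most $K_0(\log|N|)^{K_0}$ elements of $S\cup S^{-1}$.

\emph{Uniform expansion} (\cite{BG}; see~\cite{BB} for an extension to groups of bounded rank). There is a set $\mathcal{P}$ of primes of density one such that the connected Cayley graphs of the groups $\mathrm{SL}_2(\F_p)$, $p\in\mathcal{P}$, form a family of expanders.

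We may assume that $2,3\notin\mathcal{P}$. Lifts of generators of $\PSL_2(\F_p)$ then generate $\mathrm{SL}_2(\F_p)$. By taking preimages we obtain an absolute constant $\eta>0$ such that
\begin{equation}\label{eq:exp}
\max_{s\in S}|sB\setminus B|\ge\eta|B|\quad\text{whenever }|B|\le|N|/2,
\end{equation}
for $N=\PSL_2(\F_p)$ with $p\in\mathcal{P}$ and every generating set $S$ of at most three elements.

A concatenation of erasure patterns will correspond to a product without inverses. The next lemma produces such products. Its proof is a standard growth argument, compare~\cite{BS}.

\begin{lemma}\label{lem:girth}
There is an absolute constant $K_1$ with the following property. Let $M_1,M_2\in\PGL_2(\F_q)$ have no common fixed point in $\mathbb{P}^1(\overline{\F}_q)$. Then some nonempty product of at most $K_1(\log q)^{K_1}$ factors from $\{M_1,M_2\}$ is the identity. If $q\in\mathcal{P}$, then $K_1\log q$ factors suffice.
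\end{lemma}
\begin{IEEEproof}
Let $G=\langle M_1,M_2\rangle$. If $G$ preserves a pair of points, then one generator interchanges them, and its square is the identity. If $G$ is $A_4$, $S_4$ or $A_5$, then $M_1$ has order at most $5$. Otherwise $G$ has a subgroup $N\cong\PSL_2(\F_{q'})$ of index at most $2$, with $|N|\le q^3$. If $q$ is prime, comparing orders gives $q'=q$.

The group $N$ is generated by a set $S$ of at most three products, each with at most three factors. If $N=G$, take $S=\{M_1,M_2\}$. If, say, $M_1\notin N$, then Schreier's lemma gives $S=\{M_1^2,M_2,M_1M_2M_1\}$ when $M_2\in N$, and $S=\{M_1^2,M_1M_2,M_2M_1\}$ when $M_2\notin N$.

We claim that~\eqref{eq:exp} holds with $1/\eta=2K_0(\log|N|)^{K_0}$. The average of $|gB\cap B|$ over $g\in N$ is $|B|^2/|N|\le|B|/2$. So $|gB\setminus B|\ge|B|/2$ for some $g$. The function $g\mapsto|gB\setminus B|$ is subadditive and takes the same value at $g$ and $g^{-1}$. The claim now follows from the diameter bound. For $q\in\mathcal{P}$ we use the absolute constant $\eta$ instead.

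Let $B_t$ be the set of products of at most $t$ elements of $S$, with $B_0=\{1\}$. By~\eqref{eq:exp}, $|B_{t+1}|\ge(1+\eta)|B_t|$ as long as $|B_t|\le|N|/2$. Hence $|B_t|>|N|/2$ for some $t=O(\eta^{-1}\log q)$. Then $B_t$ meets $gB_t^{-1}$ for every $g\in N$, so $B_tB_t=N$. In particular $s^{-1}\in B_tB_t$ for $s\in S$. This writes the identity as a nonempty product of at most $3(2t+1)$ factors $M_i$.
\end{IEEEproof}

\subsection{Long windows}

Call a pattern \textbf{balanced} if its excess is $0$ and each of its initial segments has excess in $[0,\delta]$. A balanced pattern is admissible. Let $\Out(P)\subseteq V$ be the space of final states of the paths from $0$ along $P$. Let $\In(Q)\subseteq V$ be the space of initial states of all paths along $Q$.

\begin{lemma}\label{lem:trans}
Let $\C$ be $T$-optimal, let $PQ$ be balanced of length at most $T$, and put $h=\ex(P)$. Then
\[
\dim\Out(P)=h,\qquad V=\Out(P)\oplus\In(Q).
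\]
A path from $0$ along $P$ is determined by its final state.
\end{lemma}
\begin{IEEEproof}
The only path from $0$ along $PQ$ is zero. A path along $P$ from $0$ to $0$ can be followed by zero blocks, so it vanishes. This gives the last claim, and Lemma~\ref{lem:path} yields $\dim\Out(P)\ge h$. Likewise a path from $0$ along $Q$ can be preceded by zero blocks, so it vanishes, and $\dim\In(Q)\ge\delta-h$. A state in both spaces lies on a path from $0$ along $PQ$, so it is $0$. Since $\dim V=\delta$, both inequalities are equalities.
\end{IEEEproof}

Let $P$ be balanced of length at most $T$. Then~\eqref{eq:path} is a nonsingular square system for the blocks $v_t$. So every $\sigma\in V$ starts exactly one path along $P$, and its final state $\Phi_P\,\sigma$ depends linearly on $\sigma$. For every pattern $P'$,
\begin{equation}\label{eq:phi}
\Out(P'P)=\Phi_P\Out(P').
\end{equation}

\begin{theorem}\label{thm:low}
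There is an absolute constant $K$ such that every $T$-optimal $(n,k,\delta)$ code over $\F_q$ with $\delta\ge2$ satisfies
\[
T\le K(L+1)(\log q)^K .
\]
If $q\in\mathcal{P}$, then $T\le K(L+1)\log q$.
\end{theorem}
\begin{IEEEproof}
We use four patterns of one block:
\begin{align*}
I_1&=\{1,\dots,r\},& I_2&=\{1,\dots,r-1,r+1\},\\
I^+&=I_1\cup I_2,& I^-&=I_1\cap I_2 .
\end{align*}
The first two have excess $0$, and $I^\pm$ has excess $\pm1$. Let $U$ be a pattern of excess $\delta-2$ with $\lceil(\delta-2)/k\rceil$ blocks, each having at least $r$ erasures. Let $D$ be a pattern of excess $2-\delta$ with $\lceil(\delta-2)/r\rceil$ blocks, each having at most $r$ erasures. Both are empty if $\delta=2$.

The patterns $I_i$, $UD$ and $I_iUD$ are balanced. The last one has length $\ell\le L+3$. Put
\[
m=\lfloor(T-2)/\ell\rfloor-1 .
\]
If $m<2$, then $T<3\ell+2$ and the theorem holds. So let $m\ge2$, and define
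\[
M_i=\Phi_{I_iUD}=\Phi_{UD}\Phi_{I_i},\qquad i=1,2.
\]
Below we apply Lemma~\ref{lem:trans} to patterns of excess $1$ or $2$, completed by $Q=I^-$ or $Q=I^-I^-$. In each case the excess of every initial segment lies in $[0,\delta]$, and the total length is at most $(m+1)\ell+2\le T$.

\emph{Step 1: an invariant plane.} Let $P_0=I^+I^+UD$ and $Z=\Out(P_0)$. By Lemma~\ref{lem:trans}, $\dim Z=2$. The same lemma, with $Q=DI^-I^-$, gives $\Out(I^+I^+U)=V$. Thus $Z$ contains the final state of every path along $D$. In particular $\Phi_{UD}$, $M_1$ and $M_2$ map $V$ into $Z$. By~\eqref{eq:phi}, $M_iZ=\Out(P_0I_iUD)$, and this space has dimension $2$. So $M_1$ and $M_2$ restrict to automorphisms of $Z$.

\emph{Step 2: no short product fixes a certain line.} Let $a$ span the line $\Out(I^+)$, and put $y=\Phi_{UD}\,a\in Z$. Then $y$ spans the line $\Out(I^+UD)$. A path along $I^+$ from a state $\sigma$ differs from the path along $I_i$ from $\sigma$ by a path from $0$. Hence the final states of the paths along $I^+$ from $\sigma$ form the set
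\begin{equation}\label{eq:coset}
\Phi_{I_i}\sigma+\F a,\qquad\text{for either value of }i.
\end{equation}
Let $1\le g\le m$ and $i_1,\dots,i_g\in\{1,2\}$, and put
\[
P'=(I^+UD)(I_{i_1}UD)\cdots(I_{i_{g-1}}UD).
\]
By~\eqref{eq:phi}, $\Out(P')$ is spanned by $M_{i_{g-1}}\cdots M_{i_1}y$. By~\eqref{eq:coset} and~\eqref{eq:phi}, $\Out(P'I^+UD)$ is spanned by
\[
M_{i_g}\cdots M_{i_1}y\quad\text{and}\quad y .
\]
The pattern $P'I^+UD$ has excess $2$ and length $(g+1)\ell$, so these two vectors are independent. Thus no nonempty product of at most $m$ factors $M_i$ fixes the line $\F y$. In particular, $y$ is not an eigenvector of $M_1$.

\emph{Step 3: the difference $M_1-M_2$.} By Lemma~\ref{lem:trans}, $\In(I^-)$ is a hyperplane which does not contain $y$. It therefore meets $Z$ in a line $\F x$. The path along $I^-$ from $x$ is also a path along $I_1$ and along $I_2$, so $M_1x=M_2x$.

The paths from $y$ along $I_1$ and along $I_2$ are different, since otherwise $y\in\In(I^-)$. Their difference is a nonzero path from $0$ along $I^+$, so its final state is a nonzero multiple of $a$. Hence $(M_1-M_2)y$ is a nonzero multiple of $y$. On $Z$, the map $M_1-M_2$ thus has kernel $\F x$ and image $\F y$.

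\emph{Step 4: no common eigenvector.} The states of $Z$ which start a path along $I^-$ are the multiples of $x$. So $\Out(P_0I^-)$ is spanned by $\Phi_{I_1}x$, and $\Out(P_0I^-UD)$ is spanned by $M_1x$. This last pattern has excess $1$, and Lemma~\ref{lem:trans} gives $M_1x\notin\In(I^-)$. Hence $x$ is not an eigenvector of $M_1$.

A common eigenvector of $M_1$ and $M_2$ in $Z\otimes\overline{\F}_q$ would be an eigenvector of $M_1-M_2$. By Step 3 it would be a multiple of $x$ or of $y$. Neither is an eigenvector of $M_1$, so there is no common eigenvector.

\emph{Step 5: conclusion.} Lemma~\ref{lem:girth} applies to the images of $M_1$ and $M_2$ in $\PGL(Z)$. It gives a nonempty product which acts on $Z$ as a scalar, and so fixes $\F y$. By Step 2 this product has more than $m$ factors. Therefore $m<K_1(\log q)^{K_1}$, and $m<K_1\log q$ if $q\in\mathcal{P}$. Since $T<(m+2)\ell+2$ and $\ell\le3(L+1)$, the theorem follows.
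\end{IEEEproof}

\begin{corollary}\label{cor:tight}
Fix $(n,k,\delta)$ with $\delta\ge2$. Let $T(q)$ be the largest $T$ for which a $T$-optimal code over $\F_q$ exists. For all sufficiently large $q$,
\[
\left\lfloor\frac{\log q}{n+1}\right\rfloor\le T(q)\le K(L+1)(\log q)^K,
\]
and $T(p)=\Theta(\log p)$ for $p\in\mathcal{P}$.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:low} with Corollary~\ref{cor:all}, noting that $T\delta^2<2^T$ for large $T$.
\end{IEEEproof}

\begin{remark}
The constant $K$ does not depend on the code parameters. Windows of $L(\log L)^{2K}$ blocks, longer than the MDP window only by a polylogarithmic factor, already force $\log q=\Omega(\log^2L)$. The theorem also shows that no code of degree $\delta\ge2$ over a finite field is $T$-optimal for all $T$. \hfill$\square$
\end{remark}

\subsection{MDP codes}

Theorem~\ref{thm:low} gives no information for $T=L+1$. In that case, counting incidences between points and hyperplanes gives the following bound.

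\begin{theorem}\label{thm:quad}
Let $\C$ be an $(n,k,\delta)$ MDP code over $\F_q$ with $L\ge1$, and let $s$ be an integer with $2\le s\le\min\{k,r\}$. Then
\[
q+1\ge\big(\max\{k,r\}/s\big)^{2-2/s}.
\]
In particular, $q=\Omega(n^2/\log^2n)$ if $\min\{k,r\}\ge\log n$.
\end{theorem}
\begin{IEEEproof}
By duality we may assume that $k\ge r$. By Proposition~\ref{prop:mdp}, any $r$ columns of $H_0$ are independent. So is any set of at most $2r$ columns of
\[
\mathcal{H}_1=\begin{bmatrix}H_0&0\\H_1&H_0\end{bmatrix}
\]
which has at least $r$ columns in the first block.

Fix a set $B_0$ of $r-s$ positions. Let $\Lambda$ be the quotient of $\F_q^r$ by the columns of $H_0$ indexed by $B_0$, so that $\dim\Lambda=s$. Each set $B$ of $s-1$ further positions spans a hyperplane of $\Lambda$. Different sets give different hyperplanes, because any $s$ of these columns are independent in $\Lambda$. Let $Y$ be the set of these $\binom{k+s}{s-1}$ hyperplanes.

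Fix a set $A_0$ of $r+2-s$ positions. For each $A\supseteq A_0$ with $|A|=r+1$, let $v_A$ be a vector in the kernel of $H_0$ with support $A$. Let $x_A$ be the image of $H_1v_A$ in $\Lambda$. The columns of $\mathcal{H}_1$ indexed by $A$ in the first block and by $B_0\cup B$ in the second are independent. So $x_A$ lies on no hyperplane of $Y$.

If $A\ne A'$, then $|A\cup A'|\le r+s$. The columns indexed by $A\cup A'$ in the first block and by $B_0$ in the second are therefore independent, and so are $x_A$ and $x_{A'}$. We obtain a set $X$ of $\binom{k+s-2}{s-1}$ projective points, none of which lies on a member of $Y$.

We finish with the usual eigenvalue bound~\cite{Hae}. The incidence matrix of points and hyperplanes of $\Lambda$ has order $u=(q^s-1)/(q-1)$ and row and column sums $\rho=(q^{s-1}-1)/(q-1)$. On vectors orthogonal to the constants its norm is $q^{(s-2)/2}$. Since there are no incidences between $X$ and $Y$,
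\[
\frac{\rho}{u}|X||Y|\le q^{(s-2)/2}\sqrt{|X||Y|}.
\]
As $u/\rho\le q+1$, this gives $|X||Y|\le(q+1)^s$. Both $|X|$ and $|Y|$ are at least $(k/s)^{s-1}$, which proves the inequality. For the last claim take $s=\lceil\log n\rceil$.
\end{IEEEproof}

\section{Comparison with earlier constructions and bounds}\label{sec:cmp}

The guarantees in~\cite{TRS,Lieb,AL} cover at most $L+1$ block rows of the parity-check matrix at a time, and restarting requires $r\mid\delta$. Theorem~\ref{thm:con} has neither restriction. This is consistent with the nonexistence result in~\cite{Lieb}: our matrix has unequal row degrees when $r\nmid\delta$, and we use every check which fits into the window.

For complete-MDP codes, the construction of~\cite{Lieb} in arbitrary characteristic needs an extension degree exponential in $\nu n$. Corollary~\ref{cor:cmdp} gives $\log q=O(L\delta^2\log n)$ in any fixed characteristic. For fixed $\delta$ this field has size polynomial in $n$, whereas both constructions of~\cite{Lieb} are at least exponential in $n$.

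Our field is not the smallest known in every range. For fixed $n$ and large $\delta$, the construction of~\cite{Lieb} in large characteristic and the nonconstructive bound of~\cite{Lieb2} are smaller. For $T=L+1$ our field size is comparable to that of~\cite{ANNR}. When $L=1$ it has the same extension degree as the construction in~\cite{Dang}, and the codes of~\cite{Chen} use smaller fields.

Among lower bounds, that of~\cite{Chen} concerns growing $n$ and is at most linear for $L\le2$. Theorem~\ref{thm:quad} is superlinear for every $L\ge1$ once $\min\{k,r\}\ge3$, and nearly quadratic at any fixed rate. Theorem~\ref{thm:low} applies to fixed parameters, including $(2,1,2)$.

\section{Conclusions}

With a known past, the windows which a code of degree $\delta$ can recover are those in which the backlog stays at most $\delta$ and returns to zero. A single explicit time-invariant code recovers all such windows up to any prescribed length $T$ (Theorem~\ref{thm:con}). For $\delta=1$ the field need not depend on $T$. For $\delta\ge2$ the logarithm of the least field size lies between $T^{\Omega(1)}$ and $O(T)$, and the linear order is exact over almost all prime fields (Corollary~\ref{cor:tight}).

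Two questions are not settled here. We do not know whether $T(q)=O(\log q)$ for all $q$; uniform expansion of all the groups $\PSL_2(\F_q)$ would give this by the same proof. We also do not know whether MDP codes of fixed length $n$ need fields of size exponential in $\delta$.

\end{document}
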